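\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Euler-Poisson Equations with Arbitrary Bounded Doping Profile]{Global Entropy Solutions of the Compressible Euler-Poisson Equations with Arbitrary Bounded Doping Profile for Spherically Symmetric Data without Far-Field State}
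\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global spherically symmetric solutions of the compressible Euler-Poisson equations for plasma in $\R^N$, for all $N\ge2$, all $\gamma>1$, and every doping profile that is bounded above. Finite relative-energy is the only condition needed on the initial data, and it can be relaxed to two growth conditions: the energy in the ball of radius $R$ is $o(R^{N+2})$, and the incoming Riemann invariant is $o(|\x|)$ in an integral sense. Neither the data nor the doping profile need have a limit at infinity. The solutions satisfy the local energy inequality in the whole space, including the origin, and all the convex weak entropy inequalities of at most quadratic growth away from it. Examples show that the local mass estimate fails if $o$ is replaced by $O$ in either growth condition. The main tool is a monotonicity formula that joins the mechanical energy in a ball to an entropy measuring only the fast incoming waves outside it.
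\end{abstract}

\keywords{Euler-Poisson equations, doping profile, spherical symmetry, infinite energy, local energy inequality, compensated compactness}
\maketitle

\section{Introduction}

The Euler-Poisson equations describe a gas of electrons moving in its own electric field and in that of a fixed distribution of ions. They are a basic model for plasmas and semiconductors \cite{MRS}. This paper concerns large spherically symmetric solutions of the system
\begin{equation}\label{EP}
\begin{cases}
\partial_t\rho+\dv\M=0,\\
\partial_t\M+\dv\big(\frac{\M\otimes\M}{\rho}\big)+\nabla p+\rho\nabla\Phi=\mathbf 0,\\
\Delta\Phi=d(\x)-\rho,
\end{cases}
\end{equation}
for $t>0$ and $\x\in\R^N$, $N\ge2$, with the initial condition
\begin{equation}\label{IC}
(\rho,\M)|_{t=0}=(\rho_0,\M_0).
\end{equation}
Here $\rho$ is the density, $\M$ the momentum, $\Phi$ the potential, and $d$ the doping profile. The pressure is $p=\kappa\rho^\gamma$ with $\gamma>1$, and we normalize $\kappa=\frac{(\gamma-1)^2}{4\gamma}$ by scaling.

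Small perturbations of equilibria can remain smooth \cite{Guo,GS}, but large solutions develop singularities \cite{Perthame} and have to be sought in a weak sense. For the one-dimensional Euler equations, bounded entropy solutions were obtained through compensated compactness in \cite{DiPerna,DCL,LPT,LPS}. In spherical symmetry, waves are amplified as they approach the origin, and bounded solutions are known outside a ball or for special data; see \cite{Tsuge,HLY}. LeFloch-Westdickenberg \cite{LW} introduced a finite-energy theory that includes the origin, and Chen-Perepelitsa \cite{CP1} extended its compactness theorem to all $\gamma>1$. Spherically symmetric solutions of the Euler equations with finite energy, or finite energy relative to a constant state, were then constructed in \cite{CP2,CS,Schrecker,CW}. It is pointed out in \cite{LW} that the estimates there do not yield the local energy balance.

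For the Euler-Poisson equations with finite mass and no doping profile, see Chen-He-Wang-Yuan \cite{CHWY1}. General pressure laws and Riesz or logarithmic potentials are treated in \cite{CHLWW,CCCY1,CCCY2}. The work closest to ours is Chen-He-Wang-Yuan \cite{CHWY2}, where a global weak solution of \eqref{EP}--\eqref{IC} is obtained as an inviscid limit of the Navier-Stokes-Poisson equations. Besides finite energy relative to a constant density $\rho_*$, that theorem assumes
\begin{equation}\label{old}
\begin{gathered}
N\ge3,\qquad d\ \text{is continuous},\qquad \lim_{|\x|\to\infty}d=\rho_*>0,\\
d-\rho_*\in L^1\cap L^2\cap L^{\frac{\gamma}{\gamma-1}},\qquad \rho_0-d\in L^1\cap L^{\frac{2N}{N+2}}.
\end{gathered}
\end{equation}
It provides the global energy inequality and higher integrability away from the origin, but no local entropy inequality.

We replace all of \eqref{old} by an upper bound on $d$ (Theorem \ref{thm1}). We then remove the finiteness of the relative-energy as well (Theorem \ref{thm2}), so that oscillating doping profiles and flows that do not come to rest at infinity are included. The solutions obey the local energy inequality across the origin. To our knowledge, existence in the whole space for large data without a far-field state, and admissibility at the origin, are new even for the Euler equations. Proposition \ref{sharp} shows that our growth conditions are at the threshold for local estimates.

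There are three main difficulties.

\smallskip
(i) The energy flux is cubic in the velocity, so the energy estimate cannot be localized by a cut-off. We use the energy inside a ball and, outside, the weak entropy generated by $(s+K)_-^2$, with $K$ a small multiple of $|\x|$. In the transition region, the difference of the two fluxes has, to leading order, the positivity found by Lions-Perthame-Tadmor \cite{LPT} for the generator $s|s|$. The exterior entropy is an integral counterpart of the space-dependent invariant regions in \cite{Tsuge,HLY}.

\smallskip
(ii) The electric field may accelerate the gas inward. The doping profile enters our estimates only through $\Delta\Phi\le\sup d$. This one-sided bound turns the local energy estimate into a pointwise estimate of the field, and a continuity argument closes the two together.

\smallskip
(iii) The energy flux of the approximate solutions is bounded only in $L^1$, and may concentrate. We prove that its \emph{incoming} part is uniformly integrable. The remaining defect has the sign required for the energy inequality at the origin.

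\smallskip
Our approximation is not the physical viscosity, so the inviscid limit theorem of \cite{CHWY2} is not extended here. The case $\gamma=1$ and general pressure laws are not treated.

The main theorems are stated in \S 2. In \S 3, we construct approximate solutions and prove the local energy estimate. Higher integrability is proved in \S 4, and the limit is taken in \S 5. The theorems are proved in \S 6, and Proposition \ref{sharp} in the appendix.

Throughout, $n=N-1$, $r=|\x|$, $\mathrm dv=r^n\mathrm dr$, and $y_\pm=\max\{\pm y,0\}$.

\section{Mathematical Problems and Main Theorems}

We look for solutions of the form $\rho=\rho(t,r)$, $\M=m(t,r)\frac{\x}{r}$, $\nabla\Phi=-E(t,r)\frac{\x}{r}$. The Poisson equation is then solved by
\begin{equation}\label{gauss}
r^nE(t,r)=\int_0^r(\rho-d)\dd v,
\end{equation}
and the same formula defines $E_0$ from $\rho_0$. Set $u=m/\rho$ if $\rho>0$, $u=0$ otherwise, and
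\[
U=(\rho,m),\quad F(U)=(m,\rho u^2+p),\quad \theta=\tfrac{\gamma-1}{2},\quad c=\rho^\theta,\quad S=|u|+c .
\]
With $e(\rho)=\frac{\kappa}{\gamma-1}\rho^\gamma$, the mechanical energy and its flux are
\[
\eta^*=\tfrac12\rho u^2+e(\rho),\qquad q^*=\tfrac12m(u^2+\theta c^2).
\]
For a constant $\rho_*\ge0$, their relative versions are
\[
\bar\eta=\eta^*-e'(\rho_*)\rho+p(\rho_*)\ge0,\qquad \bar q=q^*-e'(\rho_*)m .
\]
Note that $\eta^*$ is comparable to $\rho S^2$, and $\rho S^3$ to $\rho|u|^3+\rho^{\gamma+\theta}$.

We recall the weak entropies from \cite{LPT}. Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-z^2)^{\lambda}\mathrm dz$, $\lambda=\frac{3-\gamma}{2(\gamma-1)}$. Write $\av f=\int f\dd\mu(z)$ and $s=u+cz$. A function $\psi$ generates the pair
\[
\eta^\psi=\rho\av{\psi(s)},\qquad q^\psi=\rho\av{(u+\theta cz)\psi(s)}.
\]
The choices $\psi=1,s,\frac12s^2$ give $(\rho,m)$, $(m,\rho u^2+p)$, $(\eta^*,q^*)$. Define also
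\[
B^\psi=\nabla\eta^\psi\cdot U=\eta^\psi+\theta\rho c\av{z\psi'(s)},\qquad G^\psi=q^\psi-uB^\psi .
\]
The function $\nu(z)=\int_z^1y\dd\mu(y)$ is even, positive on $(-1,1)$, and $\av{zf}=\int_{-1}^1f'\nu\dd z$. Hence $B^\psi\ge0$ if $\psi$ is convex and nonnegative, and
\begin{equation}\label{G}
G^\psi=\theta\rho c^2\int_{-1}^1\big(\psi'(s)-u\psi''(s)\big)\nu\dd z .
\end{equation}
In particular, $G^\psi=0,p,0$ for $\psi=1,s,\frac12s^2$. For a smooth $U(r)$ with $\rho>0$,
\begin{equation}\label{hess}
\nabla^2\eta^\psi(U_r,U_r)=\rho\av{\psi''(s)(u_r^2+2zu_rc_r+c_r^2)},
\end{equation}
so $\eta^\psi$ is convex when $\psi$ is.

Our standing assumptions are that $d\in L^1_{\rm loc}(\R^N)$ is radial, $d\le\bar d$ for some constant $\bar d>0$, $\rho_0\ge0$, $m_0=\rho_0u_0$, and
\[
\mathcal E_0(R):=\int_0^R\big(\eta^*(U_0)+\tfrac12E_0^2\big)\dd v<\infty\qquad\text{for all }R>0.
\]

\begin{definition}[Entropy Solutions]\label{def}
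A spherically symmetric triple $(\rho,\M,\Phi)$ satisfying \eqref{gauss} is a global entropy solution of \eqref{EP}--\eqref{IC} if the following hold.
\begin{enumerate}
\item[(i)] $\rho\ge0$, $m=0$ a.e. on $\{\rho=0\}$, and, for all $T,R>0$,
\[
\esssup_{t<T}\int_0^R(\eta^*+E^2)\dd v+\int_0^T\!\!\int_0^R(\rho S^3+\rho|E|)\dd v\dd t<\infty .
\]
\item[(ii)] For all scalar $\xi$ and vector-valued $\varphi$ in $C^1_c([0,\infty)\times\R^N)$,
\begin{gather*}
\iint(\rho\xi_t+\M\cdot\nabla\xi)\dd\x\dd t+\int\rho_0\,\xi(0,\cdot)\dd\x=0,\\
\iint\Big(\M\cdot\varphi_t+\frac{\M\otimes\M}{\rho}:\nabla\varphi+p\dv\varphi-\rho\nabla\Phi\cdot\varphi\Big)\dd\x\dd t+\int\M_0\cdot\varphi(0,\cdot)\dd\x=0 .
\end{gather*}
\item[(iii)] For all nonnegative $\xi\in C_c^1([0,\infty)\times\R^N)$,
\[
\iint\Big(\big(\eta^*+\tfrac12E^2\big)\xi_t+q^*\frac{\x}{r}\cdot\nabla\xi\Big)\dd\x\dd t+\int\big(\eta^*(U_0)+\tfrac12E_0^2\big)\xi(0,\cdot)\dd\x\ge0 .
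\]
\item[(iv)] For all convex $\psi$ with $\psi'$ Lipschitz, and all nonnegative $\phi\in C^1_c([0,\infty)\times(0,\infty))$,
\[
\iint\Big(\eta^\psi\phi_t+q^\psi\phi_r+\big(\tfrac nrG^\psi+E\eta^{\psi'}\big)\phi\Big)\dd v\dd t+\int\eta^\psi(U_0)\phi(0,\cdot)\dd v\ge0 .
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Main Theorem I: Data of Finite Relative-Energy]\label{thm1}
Let $N\ge2$, $\gamma>1$, and $\rho_*\ge0$. If $\int_0^\infty(\bar\eta(U_0)+\frac12E_0^2)\dd v<\infty$, then \eqref{EP}--\eqref{IC} has a global entropy solution such that
\begin{equation}\label{global}
\int_0^\infty\big(\bar\eta(U)+\tfrac12E^2\big)(t)\dd v\le\int_0^\infty\big(\bar\eta(U_0)+\tfrac12E_0^2\big)\dd v\qquad\text{for a.e. }t>0.
\end{equation}
If $N\ge3$, the potential can be chosen to vanish at infinity.
\end{theorem}

\begin{theorem}[Main Theorem II: Data without Far-Field State]\label{thm2}
Let $N\ge2$ and $\gamma>1$. Assume that
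\begin{gather}
\mathcal E_0(R)=o(R^{N+2})\qquad\text{as }R\to\infty,\label{H1}\\
\int_0^\infty\rho_0\,(u_0-\rho_0^\theta+ar)_-^2\dd v<\infty\qquad\text{for every }a>0.\label{H2}
\end{gather}
Then \eqref{EP}--\eqref{IC} has a global entropy solution. For all $T,R>0$, it satisfies
\begin{equation}\label{origin}
\esssup_{0<r<R}\,r^n\!\int_0^T\big(\rho|u|^3+\rho^{\gamma+\theta}\big)(t,r)\dd t+\int_0^T\!\!\int_0^R\frac{p}{r}\dd v\dd t<\infty .
\end{equation}
Moreover, $\esssup_{t<T}\int_0^R(\eta^*+\frac12E^2)\dd v=o(R^{N+2})$ as $R\to\infty$.
\end{theorem}

\begin{remark}
Conditions \eqref{H1}--\eqref{H2} hold if $\rho_0$ is bounded, $u_0$ is locally bounded and $o(r)$, and $\int_0^r(\rho_0-d)\dd v=o(r^N)$. For instance, $d\ge0$ may be any bounded radial function, with $\rho_0=d$ and $u_0\equiv-1$. Another example is $d\ge0$ bounded and periodic in $r$, with $\rho_0$ equal to its mean and $u_0$ bounded.
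\end{remark}

\begin{proposition}[Sharpness of the Growth Conditions]\label{sharp}
Let $N=3$ and $1<\gamma\le\frac53$. Let $\alpha,\omega\ge0$ be not both zero, and
\[
\rho_0=(1+r)^{-3},\qquad u_0=-\alpha r,\qquad d=3\omega^2 .
\]
Let $T_*$ be the first positive zero of $\cos\omega t-\alpha\frac{\sin\omega t}{\omega}$, with $T_*=1/\alpha$ if $\omega=0$. For $j\ge1$, let $\rho^j$ be the density of any entropy solution with data $(\rho_0\one_{r<j},u_0)$ and doping profile $d\one_{r<j^2}$ that satisfies \eqref{global} with $\rho_*=0$. Then
\[
\esssup_{t<T_*}\int_0^1\rho^j\dd v\ge\log j-C,\qquad\text{with $C$ independent of $j$}.
\]
\end{proposition}

If $\alpha=0$, the untruncated data satisfy \eqref{H2} and $\mathcal E_0(R)=O(R^{N+2})$. If $\omega=0$, they satisfy \eqref{H1}, and \eqref{H2} for all $a>\alpha$. In both borderline cases, there is thus no local mass estimate uniform in the truncation. We do not claim that every weak solution, with no condition at infinity, ceases to exist.

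We use two known compactness results. The first is due to Chen-Perepelitsa \cite[\S\S 5--8]{CP1}, building on \cite{LPT,LPS,LW}; it is applied in the same way in \cite{CP2,CW,CHWY2}.

\begin{theorem}\label{CP}
Let $\gamma>1$, and let $U^j$, with $\rho^j\ge0$, be defined on an open rectangle in the $(t,r)$-plane. Assume that $(\rho^j)^{\gamma+1}+\rho^j(S^j)^3$ is bounded in $L^1_{\rm loc}$, and that $\partial_t\eta^\psi(U^j)+\partial_rq^\psi(U^j)$ is precompact in $H^{-1}_{\rm loc}$ for each $\psi\in C_c^2(\R)$. Then a subsequence of $U^j$ converges almost everywhere.
\end{theorem}

The second is Murat's lemma \cite{Murat}. Suppose that a sequence is bounded in $W^{-1,q}_{\rm loc}$ for some $q>2$, and is the sum of a sequence precompact in $H^{-1}_{\rm loc}$ and one locally bounded in measures. Then it is precompact in $H^{-1}_{\rm loc}$.

\section{Construction of Approximate Solutions and Uniform Estimates}

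In \S\S 3--5, we assume \eqref{H1}--\eqref{H2}.

\subsection{Construction of Approximate Solutions}
For an integer $k\ge2$, set $\delta=1/k$, $L=k^n$, $Q_0=r^nE_0$, and
\[
(\rho_0^k,u_0^k)=(\rho_0,u_0)\one_{\{\delta<r<k,\ S_0\le k\}},\qquad r^nE_0^k=Q_0^k(r):=Q_0(\min\{r,k\}).
\]
On $(0,k)\times(\delta,\infty)$, with a wall at $r=\delta$, we solve
\begin{equation}\label{app}
U_t+F(U)_r=-\big(\tfrac nru+\sigma\big)U+(0,\rho E),\qquad E_t=-m,\qquad \sigma:=\tfrac nr(u+L)_- .
\end{equation}
The term $\sigma U$ removes gas moving inward faster than $L$. It dissipates every entropy with a nonnegative convex generator, and it truncates the geometric source, since $\frac nru+\sigma=\frac nr\max\{u,-L\}$. The removed gas remains as a fixed charge of density $\varrho:=\int_0^t\sigma\rho\dd t'\ge0$. We omit the index $k$ on the solution until \S 5.

\begin{proposition}\label{exist}
There are bounded functions $\rho\ge0$ and $u$ on $(0,k)\times(\delta,\infty)$, with $\rho$ of bounded support, such that $E:=E_0^k-\int_0^tm\dd t'$ is continuous and
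\begin{equation}\label{gaussk}
r^nE=Q_0^k+\int_\delta^r(\rho+\varrho-\rho_0^k)\dd v .
\end{equation}
Moreover, if $\Psi(t,r,s)$ is $C^1$, convex in $s$, and even in $s$ at $r=\delta$, then, for a.e. $t\in(0,k)$,
\begin{equation}\label{master}
\int_\delta^\infty\eta^\Psi\dd v\,\Big|_0^t\le\int_0^t\!\!\int_\delta^\infty\Big(\eta^{\Psi_t}+q^{\Psi_r}+\frac nrG^\Psi+E\eta^{\Psi_s}-\sigma B^\Psi\Big)\dd v\dd t',
\end{equation}
where the value at time $0$ is computed from $U_0^k$.
\end{proposition}

\begin{proof}
\textbf{1.} Fix $b>k$. On $(\delta,b)$, add $\eps r^{-n}(r^nU_r)_r$ to the right-hand side of the equation for $U$, and impose $\rho_r=m=0$ at both ends. Take smooth, uniformly bounded data converging a.e. to $(\rho_0^k,u_0^k)$, with positive density, with $\rho_r=u=0$ near the ends, and with mass at most $\int\rho_0^k\dd v+1$. Define $E$ by \eqref{gaussk}, using these data and a mollification of $Q_0^k$.

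This semilinear parabolic problem has a local classical solution by the contraction principle. It continues as long as $\rho$, $1/\rho$, and $u$ stay bounded. Since $\int_\delta^b(\rho+\varrho)\dd v$ is conserved, $E$ is bounded independently of $\eps$ and $b$.

\smallskip
\textbf{2.} The functions $w_\pm=c\pm u$ satisfy
\begin{align*}
\partial_tw_\pm+(u\pm\theta c)\partial_rw_\pm
={}&\eps\Big(\partial_r^2w_\pm+\big(\tfrac nr+2\tfrac{\rho_r}{\rho}\big)\partial_rw_\pm-\theta(\theta+1)c\,\tfrac{\rho_r^2}{\rho^2}\Big)\\
&-\tfrac{n\theta}{r}\max\{u,-L\}\,c\pm E .
\end{align*}
At the ends, $w_+=w_-$ and $\partial_rw_+=-\partial_rw_-$. Hence, at any spatial maximum of $S=\max\{w_+,w_-\}$, even at an end, the maximizing function has $\partial_rw_\pm=0$ and $\partial_r^2w_\pm\le0$. There $\partial_tw_\pm\le n\theta L\delta^{-1}S+\|E\|_\infty$. It follows that $S\le V_k$ for $t\le k$, with $V_k$ independent of $\eps$ and $b$.

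The density solves a linear parabolic equation in divergence form with bounded coefficients. After even reflection at the ends, Harnack's inequality \cite{AS} gives a positive lower bound for fixed $\eps$. The solution therefore exists on $[0,k]$. We now fix $b=k+kV_k+1$.

\smallskip
\textbf{3.} Let $\Psi$ be smooth, and even in $s$ at both ends. Multiply the equation by $\nabla\eta^\Psi$ and integrate with respect to $\mathrm dv\,\mathrm dt$. The boundary terms vanish, because $\rho_r=0$ and $q^\Psi=\partial_m\eta^\Psi=0$ there. We obtain \eqref{master} on $(\delta,b)$ as an equality, with the additional term
\begin{equation}\label{visc}
-\eps\iint\big(\nabla^2\eta^\Psi(U_r,U_r)+\nabla\eta^{\Psi_r}\cdot U_r\big)\dd v\dd t'
\end{equation}
on the right. The choice $\Psi=\frac12s^2$ and \eqref{hess} give $\eps\iint\rho(u_r^2+c_r^2)\le C$. Multiplying the mass equation by $r^n\rho$ then gives
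\[
\eps\iint\rho_r^2\le C+C\iint\rho^2|u_r|\le C\eps^{-1/2}.
\]
Thus $\eps(|\rho_r|+\rho|u_r|)\to0$ in $L^2$. For $\psi\in C_c^2$, the distribution $\partial_t\eta^\psi+\partial_rq^\psi$ is the sum of $\eps\partial_r^2\eta^\psi$, which tends to zero in $H^{-1}$, and of terms bounded in $L^1$. By Murat's lemma and Theorem \ref{CP}, $U$ converges a.e. along a sequence $\eps\to0$.

\smallskip
\textbf{4.} In \eqref{visc}, the first contribution is nonpositive for convex $\Psi$, and the second tends to zero. By bounded convergence, \eqref{gaussk} and \eqref{master} hold in the limit. They extend to $\Psi\in C^1$ by mollification.

Take $\Psi=(r-k-V_kt)_+^2$. It follows that $\rho=0$ for $r>k+V_kt$. We may therefore extend $U$ by zero and drop the condition on $\Psi$ at $r=b$. Finally, $\Psi=\pm\phi(r)$ gives $\int_\delta^r(\rho+\varrho-\rho_0^k)\dd v=-r^n\int_0^tm\dd t'$. This function is Lipschitz, and $E=E_0^k-\int_0^tm\dd t'$.
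\end{proof}

Let $M(t,r)=\int_\delta^r\rho\dd v$. Since $\rho_0^k\le\rho_0\one_{r<k}$ and $d\le\bar d$, \eqref{gaussk} implies
\begin{equation}\label{oneside}
r^nE\ge M-\frac{\bar d}{N}r^N,\qquad (r^nE)_r\ge-\bar d\,r^n .
\end{equation}

\subsection{Uniform Estimates of the Approximate Solutions}
For $K\ge0$, let
\[
h=(s+K)_-,\qquad \psi_K=\tfrac12h^2,\qquad \partial_s\psi_K=\partial_K\psi_K=-h .
\]
Write $\eta_K,q_K,G_K$ for the functions generated by $\psi_K$, and set $H_K=\eta^h\ge0$ and $J_K=-q^h$. For $\rho>0$, we have $h=c(z_0-z)_+$ with $z_0=-(u+K)/c$. Extend $\nu$ by zero, and define
\[
P=\int_{z<z_0}\nu\dd z\ge0,\qquad Z=-\int_{z<z_0}z\nu\dd z\ge0,\qquad D_K=\rho c^3Z .
\]
All the functions with subscript $K$ vanish if $S\le K$ or $\rho=0$.

\begin{lemma}[\bf Entropy for the Incoming Waves]\label{point}
With constants depending only on $N$ and $\gamma$:
\begin{enumerate}
\item[\rm(a)] $G_K\le CK\rho S^2\one_{S>K}$ and $H_K\le\rho S\one_{S>K}$. In particular, $G_0\le0$.
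\item[\rm(b)] $KJ_K+nG_K\le C_1(K^2H_K+K\eta_K)-\frac{n\theta}{2}D_K$.
\item[\rm(c)] $q^*-2q_0\ge C^{-1}\rho S^3$.
\item[\rm(d)] $-q_K\ge C^{-1}\rho S^3$ if $u\le0$ and $S\ge2K$. For all states, $(q_K)_+\le CD_K\one_{c>K}$. If $\gamma\ge3$, then $q_K\le0$.
\item[\rm(e)] There is $\Lambda\ge1$ such that, if $K>0$ and $K\ge\rho_*^\theta$,
\[
\eta_K\le C\bar\eta,\qquad \Lambda K\bar\eta+\bar q-2q_K\ge C^{-1}\rho S^3\one_{S\ge\Lambda K}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\av{zh}=-cP$, $u+\theta cz=s+(\theta-1)cz$, and $-s=K+h$ where $h>0$. With \eqref{G}, this gives
\[
G_K=\theta K\rho c^2P-\theta D_K,\qquad J_K=KH_K+2\eta_K+(\theta-1)\rho c^2P .
\]
Part (a) follows.

For (b), it suffices to bound $N\theta K\rho c^2P$ by $\frac{n\theta}{2}D_K+C(K^2H_K+K\eta_K)$. If $z_0>-\frac12$, then $h\ge c/4$ for $z\le-\frac34$, so $\rho c^2\le C\eta_K$. If $z_0\le-\frac12$, then $P\le2Z$, which settles the case $c\ge4NK/n$. In the remaining case, $cP\le\av h$ gives $K\rho c^2P\le KcH_K\le CK^2H_K$.

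For (c), which is the observation of \cite{LPT}, write
\[
q^*-2q_0=\tfrac12\rho\big(u\av{s|s|}+\theta c\av{zs|s|}\big).
\]
Both terms in parentheses are nonnegative and homogeneous of degree three in $(u,c)$. The first vanishes only if $u=0$, and the second only if $c=0$.

For (d), use $q_K=u\eta_K-\theta\rho c^2\int h\nu\dd z$. If $u\le0$ and $S\ge2K$, then $h\ge S/4$ for $z\le-\frac34$, which gives the first claim. If $q_K>0$, then $u>0$ and $-1<z_0<0$. Hence $u+K<c$ and $q_K\le\rho c^3\av{(z_0-z)_+}$. For $z_0\le-\frac12$, we have $\av{(z_0-z)_+}\le2\av{-z(z_0-z)_+}=2P\le4Z$. For $-\frac12<z_0<0$, $Z$ is bounded below. This proves the second claim. If $\theta\ge1$, both terms of $q_K=\rho\av{s\psi_K}+(\theta-1)\rho c\av{z\psi_K}$ are nonpositive.

For (e), let $c_*=\rho_*^\theta$. By homogeneity, $\bar\eta\ge C^{-1}\rho(u^2+(c-c_*)^2)$. Since $h\le|u|+|c-c_*|$ and $\bar q=\frac12m(u^2+\theta(c^2-c_*^2))$, we obtain
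\[
\eta_K\le C\bar\eta,\qquad |\bar q|+|q_K|\le C(S+K)\bar\eta .
\]
Also $|q_K-q_0|\le CK\rho S^2$ and $|\bar q-q^*|\le CK^2\rho S$. By (c), there is $C'$ such that $\bar q-2q_K\ge C^{-1}\rho S^3$ for $S\ge C'K$. For $S\le C'K$, we have $|\bar q-2q_K|\le CK\bar\eta$. Any large $\Lambda$ will do.
\end{proof}

Let $a_0=\min\{\frac1{8C_1},\frac{\log2}{2\Lambda}\}$. Given $T>0$ and $0<a\le a_0/T$, we now take
\[
K=K(t,r)=a\big(1+\tfrac tT\big)r,\qquad 0\le t\le T .
\]
Then $K_r=K/r\le2a$, $K_t=\frac{ar}{T}$, and $C_1K^2/r\le\frac{ar}{2T}$. By Lemma \ref{point}(b), wherever $E\ge-\frac{ar}{2T}$,
\begin{equation}\label{prod}
\begin{aligned}
\eta^{\partial_t\psi_K}+q^{\partial_r\psi_K}+\tfrac nrG_K+E\eta^{\partial_s\psi_K}
&=-(K_t+E)H_K+\tfrac1r(KJ_K+nG_K)\\
&\le2C_1a\,\eta_K-\tfrac{n\theta}{2r}D_K .
\end{aligned}
\end{equation}

Fix a smooth $\chi_0$ with $\chi_0=1$ on $[0,2]$, $\chi_0'<0$ on $(2,9)$, and $\chi_0=0$ on $[9,\infty)$. For $R\ge1$, set
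\[
\chi(t,r)=\chi_0\Big(\frac rR\exp\Big(\Lambda a\big(t+\tfrac{t^2}{2T}\big)\Big)\Big).
\]
The exponential lies in $[1,2]$. Hence $\chi=1$ for $r\le R$, $\chi=0$ for $r\ge9R$, and $|\chi_r|\ge(CR)^{-1}$ on $[3R,4R]$. Moreover, $\chi_t=\Lambda K\chi_r$ and $K|\chi_r|\le Ca$. Define
\[
X_R(t)=\int_\delta^\infty\Big(\chi\big(\bar\eta+\tfrac12E^2\big)+2(1-\chi)\eta_K\Big)\dd v .
\]

\begin{lemma}[\bf Local Energy Estimate]\label{energy}
Let $\rho_*\ge0$, $R\ge\max\{1,\rho_*^\theta/a\}$, $k\ge T$, and $L^2\ge4e'(\rho_*)$. Suppose that $E\ge-\frac{ar}{2T}$ on $[0,t_*]\times[R,\infty)$, where $t_*\le T$. Then, for a.e. $t\le t_*$,
\begin{equation}\label{main}
X_R(t)+\frac1C\int_0^t\!\!\int_\delta^\infty\Big(|\chi_r|\rho S^3\one_{S\ge\Lambda K}+\chi\sigma\rho S^2+\frac{1-\chi}{r}D_K\Big)\dd v\dd t'\le e^{Cat}X_R(0),
\end{equation}
where $C$ depends only on $N$ and $\gamma$.
\end{lemma}

\begin{proof}
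Use $\Psi=\chi(\frac12s^2-e'(\rho_*))+2(1-\chi)\psi_K$ in \eqref{master}, and add the identity
\[
\partial_t\big(\chi(p(\rho_*)+\tfrac12E^2)\big)=\chi_t\big(p(\rho_*)+\tfrac12E^2\big)-\chi mE .
\]
The terms $\chi mE$ cancel. By \eqref{prod}, $X_R(t)-X_R(0)$ is at most the integral of
\[
\chi_r\Big(\Lambda K\big(\bar\eta+\tfrac12E^2-2\eta_K\big)+\bar q-2q_K\Big)+2(1-\chi)\Big(2C_1a\,\eta_K-\tfrac{n\theta}{2r}D_K\Big)-\sigma B^\Psi .
\]
Since $\chi_r\le0$, Lemma \ref{point}(e) bounds the first term by
\[
-C^{-1}|\chi_r|\rho S^3\one_{S\ge\Lambda K}+Ca\,\eta_K\one_{r\ge R}.
\]
For $r\ge R$, it also gives $\eta_K\le C(\chi\bar\eta+2(1-\chi)\eta_K)$. Where $\sigma\ne0$, we have $|u|\ge L$, so
\[
B^\Psi\ge\chi\rho\big(\tfrac12u^2+e'(\rho)-e'(\rho_*)\big)\ge C^{-1}\chi\rho S^2 .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{lemma}[\bf Estimate of the Electric Field]\label{field}
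For $T\ge1$ and $0<a\le a_0/T$, there is $R_0\ge2$ such that $|E|\le\frac{ar}{2T}$ on $[0,T]\times[R_0,\infty)$ for all $k\ge T$.
\end{lemma}

\begin{proof}
\textbf{1.} Let $f(r)$ be continuous with $(r^nf)_r\ge-\bar dr^n$, and let $0<\beta\le1$. Then
\begin{equation}\label{interp}
|f(r_0)|\ge\beta r_0\quad\Longrightarrow\quad\int_{r_0/2}^{2r_0}f^2\dd v\ge c_1\beta^3r_0^{N+2},
\end{equation}
with $c_1=c_1(N,\bar d)>0$. Indeed, $|r^nf|\ge\frac12\beta r_0^N$ on an interval of length $\beta r_0/(2^N\max\{\bar d,1\})$. This interval lies to the right of $r_0$ if $f(r_0)>0$, and to the left otherwise.

\smallskip
\textbf{2.} Take $\rho_*=0$. By \eqref{interp} and \eqref{H1}, $E_0=o(r)$. We have $|E_0^k|\le|E_0(k)|$ for $r\ge k$, and $2\eta_K\le\rho(u-c+K)_-^2$. Hence, by \eqref{H1}--\eqref{H2}, uniformly in $k$,
\begin{equation}\label{X0}
X_R(0)\le\mathcal E_0(9R)+CR^N\sup_{1\le r\le9R}E_0^2+2\int_R^\infty\eta_{ar}(U_0)\dd v=o(R^{N+2}).
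\end{equation}
Let $\beta=\frac a{4T}$. Choose $R_0\ge2$ such that $2e^{CaT}X_{2r}(0)<c_1\beta^3r^{N+2}$ for all $r\ge R_0$ and all $k$, with $C$ from \eqref{main}.

\smallskip
\textbf{3.} By \eqref{oneside} and \eqref{interp}, $|E(0,r)|\le\beta r$ for $r\ge R_0$. Let $t_*\le T$ be the largest time such that $|E|\le2\beta r$ on $[0,t_*]\times[R_0,\infty)$. It is positive, because $E_t=-m$ is bounded. Apply Lemma \ref{energy} with $R=2r$, and then \eqref{interp}. This gives $|E|\le\beta r$ on $[0,t_*]\times[R_0,\infty)$. Since $E_t$ is bounded, $t_*=T$.
\end{proof}

\section{Uniform Higher Integrability of the Approximate Solutions}

Fix $T\ge1$, $a=a_0/T$, and $R\ge R_0$, and let $k\ge T+4R$. Constants may now depend on $T$, $R$, and the data, but not on $k$. Lemmas \ref{energy}--\ref{field}, with $\rho_*=0$ and the radii $R$ and $4R$, give
\begin{equation}\label{basic}
\esssup_{t<T}\int_\delta^{4R}\big(\rho(1+S)^2+E^2\big)\dd v+\int_0^T\!\!\int_\delta^{4R}\sigma\rho S^2\dd v\dd t+\int_0^T\!\!\int_{3R}^{4R}\rho S^3\dd v\dd t\le C .
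\end{equation}
Since $S\ge L$ where $\sigma\ne0$, it follows from \eqref{basic} and \eqref{gaussk} that, for $t\le T$,
\begin{equation}\label{sink}
\int_0^T\!\!\int_\delta^{4R}\sigma\rho(1+S)\dd v\dd t\le\frac CL,\qquad\int_\delta^{4R}\varrho\dd v\le\frac C{L^2},\qquad\sup_{\delta\le r\le4R}|r^nE|\le C .
\end{equation}

In this section, $\zeta(r)$ is a smooth nonincreasing function equal to $1$ on $[0,3R]$ and to $0$ on $[4R,\infty)$. Also, $\chi(r)=\int_r^\infty g(y)\dd y$, where $g\in C_c(\delta,3R)$ is any nonnegative function of integral $1$.

The next lemma follows the flux estimates for the Euler equations in \cite{LPT,LW,Schrecker}. The singular part of the electric field is repulsive and has the favorable sign.

\begin{lemma}[\bf Higher Integrability up to the Origin]\label{flux}
For a.e. $r\in(\delta,3R)$,
\[
r^n\int_0^T\rho S^3(t,r)\dd t\le C .
\]
\end{lemma}

\begin{proof}
Use $\Psi=\frac12\chi s^2+2(\zeta-\chi)\psi_0$ in \eqref{master}, and add $\partial_t(\frac12\chi E^2)=-\chi mE$. We get
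\[
\int_0^T\!\!\int g\,(q^*-2q_0)\dd v\dd t\le C+2\int_0^T\!\!\int\Big(\zeta'q_0+(\zeta-\chi)\big(\tfrac nrG_0-EH_0\big)\Big)\dd v\dd t .
\]
Here $G_0\le0$, and $-EH_0\le Cr\rho S$ by \eqref{oneside}. By \eqref{basic}, the right-hand side is bounded independently of $g$. Now apply Lemma \ref{point}(c).
\end{proof}

\begin{lemma}[\bf Estimates of the Density and the Field]\label{dens}
For $\delta<\tau\le1$ and $0<r_1<r_2<3R$, with $k$ large in \eqref{gp1},
\begin{gather}
\int_0^T\!\!\int_\delta^{3R}\Big(\frac pr+\rho|E|\Big)\dd v\dd t\le C,\label{mor}\\
\int_0^T\!\!\int_\delta^\tau E^2\dd v\dd t\le C\Big(\tau+\int_0^\tau E_0^2\dd v+\frac1k\Big),\label{noconc}\\
\int_0^T\!\!\int_{r_1}^{r_2}\rho^{\gamma+1}\dd r\dd t\le C(r_1,r_2).\label{gp1}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{1.} Taking $\Psi=\pm\phi s$, with $\phi(t,\delta)=0$, gives
\begin{equation}\label{mom}
\int m\phi\dd v\,\Big|_0^t=\int_0^t\!\!\int\Big(m\phi_t+(\rho u^2+p)\phi_r+\big(\tfrac nrp+\rho E-\sigma m\big)\phi\Big)\dd v\dd t' .
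\end{equation}
This extends to Lipschitz $\phi$. Take $\phi=\zeta-\chi$. The terms $(\rho u^2+p)g$ and $-\sigma m\phi$ are nonnegative, so \eqref{basic} gives $\iint(\frac nrp+\rho E)\phi\dd v\dd t\le C$. Since $E\ge-Cr$, we obtain \eqref{mor} by letting the support of $g$ shrink to $\delta$.

\smallskip
\textbf{2.} By \eqref{oneside} and \eqref{mor}, $\int_0^T\!\int_\delta^{3R}\rho M\dd r\dd t\le C$. Since $\rho M=\frac12r^{-n}(M^2)_r$, integration by parts gives
\[
\int_0^T\!\!\int_\delta^{3R}M^2r^{-n-1}\dd r\dd t\le C .
\]
In \eqref{gaussk}, the quantity $Q_0^k-\int_\delta^r\rho_0^k\dd v$ lies between $-\bar dr^N/N$ and $Q_0$ for $r\le1$. Thus $|r^nE|\le M+|Q_0|+Cr^N+CL^{-2}$ there. As $L^{-4}\delta^{-n}\le1/k$, this proves \eqref{noconc}.

\smallskip
\textbf{3.} We use the multiplier of \cite{LW}. The function $Y=\int_\delta^r(\rho+\varrho)\dd v$ is Lipschitz, $Y_t=-r^nm$, and $0\le Y\le C$ for $r\le3R$. Moreover,
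\[
mY_t+(\rho u^2+p)Y_r\ge r^n\rho p .
\]
Take $\phi=\xi(r)Y$ in \eqref{mom}, where $0\le\xi\in C_c^1(0,3R)$ equals $1$ on $[r_1,r_2]$. The terms in which $Y$ is not differentiated are bounded by \eqref{basic}--\eqref{mor}. This gives \eqref{gp1}.
\end{proof}

\section{Limits of the Approximate Solutions}

We restore the index $k$, and extend $(U^k,E^k)$ and their initial data by zero for $r<\delta$.

\begin{lemma}[\bf Strong Convergence]\label{conv}
There is a subsequence along which $U^k\to U$ a.e., and the following hold for all $T,R>0$.
\begin{enumerate}
\item[\rm(a)] If $f(t,r,\rho,u)$ is continuous and $|f|\le C\rho(1+S)^2$, then $f(\cdot,\rho^k,u^k)\to f(\cdot,\rho,u)$ in $L^1((0,T)\times(0,R);\mathrm dv\,\mathrm dt)$.
\item[\rm(b)] $E^k\to E$ a.e. and in $L^2((0,T)\times(0,R);\mathrm dv\,\mathrm dt)$, where $E$ satisfies \eqref{gauss} and $E=E_0-\int_0^tm\dd t'$.
\item[\rm(c)] The limit satisfies Definition {\rm\ref{def}(i)} and \eqref{origin}.
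\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} Let $\psi\in C^2$ be convex with $\psi''$ bounded. By \eqref{master},
\[
\partial_t(r^n\eta^\psi)+\partial_r(r^nq^\psi)-r^n\big(\tfrac nrG^\psi+E^k\eta^{\psi'}-\sigma^kB^\psi\big),
\]
evaluated at $U^k$, is a nonpositive measure. The functions $\eta^\psi$, $q^\psi$, $G^\psi$, $E^k\eta^{\psi'}$, and $\sigma^kB^\psi$ are bounded in $L^1_{\rm loc}((0,\infty)^2)$ by \S 4. Hence this measure has locally bounded mass. Every $\psi\in C_c^2$ is a difference of two such functions, so $\partial_t\eta^\psi(U^k)+\partial_rq^\psi(U^k)$ is locally bounded in measures.

For $\psi\in C_c^2$, we have $|\eta^\psi|+|q^\psi|\le C\rho$ if $\gamma\le3$, and $|\eta^\psi|+|q^\psi|\le C\rho(1+c)$ if $\gamma>3$; see \cite[Lemma 2.1]{CP1}. These functions are bounded in $L^q_{\rm loc}$ for some $q>2$. In the first case, $q=\gamma+1$ by \eqref{gp1}. In the second, $q=\frac{\gamma+\theta}{1+\theta}$ by Lemma \ref{flux}. Murat's lemma, Theorem \ref{CP}, and a diagonal argument give $U^k\to U$ a.e.

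\smallskip
\textbf{2.} By Fatou's lemma, $m=0$ a.e. on $\{\rho=0\}$. The sequence $\rho^k(1+S^k)^3$ is bounded in $L^1(\mathrm dv\,\mathrm dt)$ up to the origin. Since $\rho$ is bounded where $S$ is, $\rho^k(1+S^k)^2$ is uniformly integrable. On $\{\rho>0\}$, we have $u^k\to u$ a.e., and Vitali's theorem applies. On $\{\rho=0\}$, we have $\rho^k\to0$ in $L^1$, and H\"older's inequality gives $\rho^k(1+S^k)^2\to0$ in $L^1$. This proves (a).

\smallskip
\textbf{3.} By (a), \eqref{gaussk}, and \eqref{sink}, a subsequence of $r^nE^k$ converges a.e., with a local uniform bound, to $\int_0^r(\rho-d)\dd v$. Together with \eqref{noconc}, this proves (b). Part (c) follows from \S 4 and Fatou's lemma.
\end{proof}

Lemma \ref{conv} does not cover the energy flux. For it, we have a one-sided result.

\begin{lemma}[\bf Lower Semicontinuity of the Energy Flux]\label{lsc}
For every nonnegative $\phi\in C_c([0,\infty)\times(0,\infty))$,
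\[
\iint\phi\,q^*(U)\dd v\dd t\le\liminf_{k\to\infty}\iint\phi\,q^*(U^k)\dd v\dd t .
\]
\end{lemma}

\begin{proof}
\textbf{1.} Let the support of $\phi$ lie in $[0,T]\times[r_1,r_2]$, with $T\ge1$. We claim that
\begin{equation}\label{ui}
\lim_{\ell\to\infty}\limsup_{k\to\infty}\int_0^T\!\!\int_{r_1}^{r_2}\rho^k(S^k)^3\one_{\{u^k\le0,\ S^k\ge2\ell\}}\dd v\dd t=0 .
\end{equation}
Since $q^*$ has the sign of $u$, \eqref{ui} and Lemma \ref{conv}(a) imply that $(q^*(U^k))_-\to(q^*(U))_-$ in $L^1$ on this rectangle. Fatou's lemma for the positive parts then proves the lemma.

\smallskip
\textbf{2.} Let $a=a_0/T$, and let $K$ and $R_0$ be as in \S 3. By \eqref{main} with $R=R_0$, Lemma \ref{point}(d), and Fatou's lemma,
\begin{equation}\label{tail}
\int_0^T\!\!\int_{9R_0}^\infty\frac{(q_K(U))_+}{r}\dd v\dd t=:A<\infty .
\end{equation}
Fix a smooth nonincreasing $\chi(r)$ with $\chi=1$ on $[0,r_1/2]$, $\chi'<0$ on $[r_1,r_2]$, and $\chi=0$ on $[2r_2,\infty)$. Given $R\ge\max\{9R_0,2r_2\}$ and $\tau>0$, choose a smooth, nonincreasing, compactly supported $\zeta(r)$ with $\zeta=1$ on $[0,R]$ and $|\zeta'|\le\tau/r$. For a constant $\ell\ge1$, apply \eqref{master} to
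\[
\Psi=e^{-2C_1at}\big((\zeta-\chi)\psi_\ell+(1-\zeta)\psi_K\big).
\]
Using \eqref{prod} and $B^\Psi\ge0$, we obtain, with the integrands evaluated at $U^k$,
\begin{equation}\label{split}
\begin{aligned}
&\int_0^T\!\!\int e^{-2C_1at}|\chi'|(q_\ell)_-\dd v\dd t\le\int\zeta\eta_\ell(U_0)\dd v+\int_R^\infty\eta_{ar}(U_0)\dd v\\
&\qquad+\int_0^T\!\!\int e^{-2C_1at}\Big(|\chi'|(q_\ell)_++(\zeta-\chi)\big(\tfrac nrG_\ell-E^kH_\ell\big)+|\zeta'|(q_K-q_\ell)\Big)\dd v\dd t .
\end{aligned}
\end{equation}

\smallskip
\textbf{3.} Let $k\to\infty$ and then $\ell\to\infty$. The first term on the right tends to zero by dominated convergence.

The function $(q_\ell)_+$ vanishes if $\gamma\ge3$. If $\gamma<3$, it is at most $C\rho c^3\one_{c>\ell}\le C\ell^{1-1/\theta}\rho^{\gamma+1}$. By \eqref{gp1}, its contribution tends to zero.

On the support of $\zeta-\chi$, Lemma \ref{point}(a) and \eqref{sink} give $\frac nrG_\ell-E^kH_\ell\le C\ell\rho S^2\one_{S>\ell}$. Apply Lemma \ref{conv}(a) to a continuous majorant. The upper limit in $k$ of this contribution is at most $C\iint\zeta\rho S^3\one_{S\ge\ell/2}\dd v\dd t$, evaluated at $U$, which tends to zero.

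Finally, $|q_K-q_\ell|\le C_\ell\,\rho(1+S)^2$ on the support of $\zeta'$, so the last term converges as $k\to\infty$. As $\ell\to\infty$, $q_\ell(U)\to0$ in $L^1_{\rm loc}$. By \eqref{tail}, the limit of the last term is at most $\tau A$.

The iterated upper limit of the left-hand side of \eqref{split} is therefore at most $\int_R^\infty\eta_{ar}(U_0)\dd v+\tau A$. Let $\tau\to0$ and $R\to\infty$, using \eqref{H2}. By Lemma \ref{point}(d), this proves \eqref{ui}.
\end{proof}

\section{Proof of the Main Theorems}

Steps 1--3 prove Theorem \ref{thm2}, and Step 4 proves Theorem \ref{thm1}. Let $\chi_\tau(r)$ be smooth and nonincreasing, equal to $1$ on $[0,\tau]$ and to $0$ on $[2\tau,\infty)$, with $|\chi_\tau'|\le2/\tau$.

\medskip
\noindent\textbf{1.} \emph{Entropy inequalities.} Let $\psi\in C^1$ be convex with $\psi'$ bounded, and take $\Psi=\phi\psi$ in \eqref{master}. The term $\sigma^kB^\psi$ tends to zero by \eqref{sink}, and the others converge by Lemma \ref{conv}. This gives the inequality in Definition \ref{def}(iv) for such $\psi$.

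If $\psi'$ is only Lipschitz, let $\psi_j\in C^1$ equal $\psi$ on $[-j,j]$ and be affine on each side of this interval. The integrands for $\psi_j$ are dominated by $C\rho(1+S)^3\in L^1_{\rm loc}$, and the initial term by $C\rho_0(1+S_0)^2$. Letting $j\to\infty$ proves (iv).

\medskip
\noindent\textbf{2.} \emph{Equations in $\R^N$.} For the mass equation, take $\Psi=\pm\phi$ in \eqref{master}, where $\phi$ is the spherical mean of $\xi$. Then use Lemma \ref{conv} and \eqref{sink}.

Given a vector field $\varphi$, let $\phi(t,r)$ be the mean of $\varphi(t,r\mathbf e)\cdot\mathbf e$ over unit vectors $\mathbf e$. Then $|\phi|\le Cr$, and the spherical mean of $\dv\varphi$ is $\phi_r+\frac nr\phi$. The momentum equation thus reduces to the identity in (iv) for $\psi=s$, with test function $\phi$. By Step 1, applied to $\psi=\pm s$, this identity holds for $(1-\chi_\tau)\phi$. We have $|\phi\chi_\tau'|\le C\one_{r<2\tau}$, and $m$, $\rho u^2+p$, and $\rho E$ are integrable up to the origin. Letting $\tau\to0$ proves (ii). By \eqref{gauss}, the Poisson equation holds in distributions on $\R^N$.

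\medskip
\noindent\textbf{3.} \emph{Energy inequality across the origin.} After taking spherical means, we must show that
\[
\mathcal I(\phi):=\iint\Big(\big(\eta^*+\tfrac12E^2\big)\phi_t+q^*\phi_r\Big)\dd v\dd t+\int\big(\eta^*(U_0)+\tfrac12E_0^2\big)\phi(0,\cdot)\dd v\ge0
\]
for all nonnegative $\phi\in C_c^1([0,\infty)^2)$. Step 1 with $\psi=\frac12s^2$, together with $E_t=-m$, gives $\mathcal I((1-\chi_\tau)\phi)\ge0$.

Let $\mathcal I^k$ be the same functional for $(U^k,E^k)$. By \eqref{master} with $\Psi=\frac12\chi_\tau\phi s^2$, we have $\mathcal I^k(\chi_\tau\phi)\ge0$. The terms without $q^*$ converge by Lemma \ref{conv}. The integral of $\chi_\tau|\phi_rq^*|$ is at most $C\tau$, both for $U^k$ and for $U$, by Lemma \ref{flux} and \eqref{origin}. Since $\chi_\tau'\le0$, Lemma \ref{lsc} gives
\[
\limsup_{k\to\infty}\iint\phi\chi_\tau'\,q^*(U^k)\dd v\dd t\le\iint\phi\chi_\tau'\,q^*(U)\dd v\dd t .
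\]
Hence $\mathcal I(\chi_\tau\phi)\ge-C\tau$, and so $\mathcal I(\phi)\ge-C\tau$. Letting $\tau\to0$ proves (iii).

The last assertion of Theorem \ref{thm2} follows from \eqref{main} and \eqref{X0}. This completes the proof of Theorem \ref{thm2}.

\medskip
\noindent\textbf{4.} \emph{Finite relative-energy.} Assume the hypothesis of Theorem \ref{thm1}. Since $\eta^*\le C(\bar\eta+1)$, we have $\mathcal E_0(R)\le C(1+R^N)$. Also, $\rho(u-c+ar)_-^2\le C\bar\eta$ when $ar\ge\rho_*^\theta$. Thus \eqref{H1}--\eqref{H2} hold.

Fix $T\ge1$ and any $a\in(0,a_0/T]$. The approximate solutions do not depend on $a$. Apply Lemmas \ref{energy}--\ref{field} with the given $\rho_*$ and large $R$, and let $k\to\infty$. For a.e. $t<T$,
\[
\int_0^R\big(\bar\eta+\tfrac12E^2\big)(t)\dd v\le e^{CaT}\Big(\int_0^\infty\big(\bar\eta(U_0)+\tfrac12E_0^2\big)\dd v+2\int_R^\infty\eta_{ar}(U_0)\dd v\Big).
\]
Letting $R\to\infty$ and then $a\to0$ gives \eqref{global}. If $N\ge3$, the potential $\Phi(t,r)=\int_r^\infty E(t,y)\dd y$ satisfies $|\Phi|\le Cr^{1-N/2}$ by the Cauchy-Schwarz inequality. \qed

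\begin{remark}
Existence uses \eqref{H1} only through Lemma \ref{field}. Without it, \eqref{oneside} supplies the hypothesis of Lemma \ref{energy} for $a=a_0/T$ whenever $T^2\le Na_0/(2\bar d)$. So \eqref{H2} alone gives a solution up to a time of order $\bar d^{-1/2}$. This is the order of $T_*$ in Proposition \ref{sharp} when $\alpha=0$.

If the field is omitted throughout, the same proof gives global entropy solutions of the spherically symmetric Euler equations for all data of locally finite energy satisfying \eqref{H2}.
\end{remark}

\appendix
\section{Proof of Proposition \ref{sharp}}

We use a truncated form of the classical virial identity; cf. \cite{Perthame}. Let $b=j^2$, and drop the index $j$.

\medskip
\noindent\textbf{1.} The total mass is conserved, and it is at least $\log j-C$. Indeed, \eqref{global} and H\"older's inequality give
\[
\frac1R\int_0^{2R}|m|\dd v\le C_jR^{-1+\frac32(1-\frac1\gamma)}\to0\qquad\text{as }R\to\infty .
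\]
Let $M=\int_0^r\rho\dd v$, and define $V$ by $V(0)=0$ and $V'=\min\{r,b^3/r^2\}$. Then $E=M/r^2-\omega^2V'$. Expand $E^2$, integrate the cross term by parts, and use the conservation of mass. Inequality \eqref{global} becomes
\[
\mathcal H(t):=\int_0^\infty\big(\eta^*+\omega^2\rho V\big)\dd v+W(t)\le\mathcal H(0),\qquad W:=\frac12\int_0^\infty\frac{M^2}{r^2}\dd r=\int_0^\infty\frac{\rho M}{r}\dd v .
\]

\medskip
\noindent\textbf{2.} Let $\phi=\frac{r^2}{2}-\frac{r^4}{4b^2}$ for $r\le b$, and $\phi=\frac{b^2}{4}$ for $r\ge b$. Then $\nabla\phi$ is Lipschitz with compact support, and
\[
0\le\phi'\le r,\qquad\phi''\le1,\qquad\Delta\phi\le3,\qquad2V+\phi'V'\ge4\phi .
\]
Set $I(t)=\int\rho\phi\dd v$. By the mass equation, $I'=\int m\phi'\dd v$. Since $3p\le2e(\rho)$ for $\gamma\le\frac53$, the momentum equation gives
\[
I''=\int\big(\rho u^2\phi''+p\Delta\phi+\rho E\phi'\big)\dd v\le2\mathcal H(0)-4\omega^2I .
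\]
As $T_*\le\frac{\pi}{2\omega}$, Duhamel's formula yields, for $t\le T_*$,
\[
I(t)\le I(0)\cos2\omega t+I'(0)\frac{\sin2\omega t}{2\omega}+\mathcal H(0)\frac{\sin^2\omega t}{\omega^2},
\]
with the usual limiting values if $\omega=0$.

\medskip
\noindent\textbf{3.} Let $I_0=\frac12\int_0^j\rho_0r^2\dd v$. We have $\int_0^j\rho_0r^4\dd v\le b^2$, $e(\rho_0)\in L^1(\mathrm dv)$, and $M(0,r)\le\min\{r^3,\log(1+r)\}$. Hence, uniformly in $j$,
\[
I(0)=I_0+O(1),\qquad I'(0)=-2\alpha I_0+O(1),\qquad\mathcal H(0)=(\alpha^2+\omega^2)I_0+O(1).
\]
Therefore
\[
I(t)\le I_0\Big(\cos\omega t-\alpha\frac{\sin\omega t}{\omega}\Big)^2+C\qquad\text{for }t\le T_* .
\]
Since $\phi\ge\frac14$ for $r\ge1$, the mass outside the unit ball is at most $C$ for a.e. $t$ sufficiently close to $T_*$. The mass inside is then at least $\log j-C$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AS} D.~G. Aronson and J. Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Ration. Mech. Anal.} 25 (1967), 81--122.

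\bibitem{CCCY1} J.~A. Carrillo, S.~R. Charles, G.-Q. Chen, and D. Yuan, Global existence and nonlinear stability of finite-energy solutions of the compressible Euler-Riesz equations with large initial data of spherical symmetry, arXiv:2502.13094.

\bibitem{CCCY2} J.~A. Carrillo, S.~R. Charles, G.-Q. Chen, and D. Yuan, Nonlinear stability and instability of finite-energy solutions of the compressible Euler-Riesz equations with general pressure laws, arXiv:2607.26782.

\bibitem{CHWY1} G.-Q. Chen, L. He, Y. Wang, and D. Yuan, Global solutions of the compressible Euler-Poisson equations with large initial data of spherical symmetry, \emph{Comm. Pure Appl. Math.} 77 (2024); arXiv:2101.03597.

\bibitem{CHWY2} G.-Q. Chen, L. He, Y. Wang, and D. Yuan, Global solutions of the compressible Euler-Poisson equations for plasma with doping profile for large initial data of spherical symmetry, arXiv:2309.03158.

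\bibitem{CHLWW} G.-Q. Chen, F. Huang, T. Li, W. Wang, and Y. Wang, Global finite-energy solutions of the compressible Euler-Poisson equations for general pressure laws with large initial data of spherical symmetry, arXiv:2305.12615.

\bibitem{CP1} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier-Stokes equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure Appl. Math.} 63 (2010), 1469--1504.

\bibitem{CP2} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity solutions of the compressible Euler equations with spherical symmetry and large initial data, \emph{Comm. Math. Phys.} 338 (2015), 771--800.

\bibitem{CS} G.-Q. Chen and M.~R.~I. Schrecker, Vanishing viscosity approach to the compressible Euler equations for transonic nozzle and spherically symmetric flows, \emph{Arch. Ration. Mech. Anal.} 229 (2018), 1239--1279.

\bibitem{CW} G.-Q. Chen and Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, \emph{Arch. Ration. Mech. Anal.} 243 (2022), 1699--1771.

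\bibitem{DCL} X. Ding, G.-Q. Chen, and P. Luo, Convergence of the fractional step Lax-Friedrichs scheme and Godunov scheme for the isentropic system of gas dynamics, \emph{Comm. Math. Phys.} 121 (1989), 63--84.

\bibitem{DiPerna} R.~J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics, \emph{Comm. Math. Phys.} 91 (1983), 1--30.

\bibitem{Guo} Y. Guo, Smooth irrotational flows in the large to the Euler-Poisson system in $\R^{3+1}$, \emph{Comm. Math. Phys.} 195 (1998), 249--265.

\bibitem{GS} Y. Guo and W. Strauss, Stability of semiconductor states with insulating and contact boundary conditions, \emph{Arch. Ration. Mech. Anal.} 179 (2006), 1--30.

\bibitem{HLY} F. Huang, T. Li, and D. Yuan, Global entropy solutions to multi-dimensional isentropic gas dynamics with spherical symmetry, arXiv:1711.04430.

\bibitem{LW} P.~G. LeFloch and M. Westdickenberg, Finite energy solutions to the isentropic Euler equations with geometric effects, \emph{J. Math. Pures Appl.} 88 (2007), 389--429.

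\bibitem{LPS} P.-L. Lions, B. Perthame, and P.~E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{LPT} P.-L. Lions, B. Perthame, and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{MRS} P.~A. Markowich, C.~A. Ringhofer, and C. Schmeiser, \emph{Semiconductor Equations}, Springer, 1990.

\bibitem{Murat} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{Perthame} B. Perthame, Non-existence of global solutions to Euler-Poisson equations for repulsive forces, \emph{Japan J. Appl. Math.} 7 (1990), 363--367.

\bibitem{Schrecker} M.~R.~I. Schrecker, Spherically symmetric solutions of the multi-dimensional, compressible, isentropic Euler equations, arXiv:1901.09736.

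\bibitem{Tsuge} N. Tsuge, Global $L^\infty$ solutions of the compressible Euler equations with spherical symmetry, \emph{J. Math. Kyoto Univ.} 46 (2006), 457--524.
\end{thebibliography}

\end{document}
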